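\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\mdl}[2]{\Theta\bigl(#1\mid #2\bigr)}

\begin{document}

\title{\bf Hamiltonicity of $3$-connected graphs with no $K_{2,5}$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ellingham, Marshall, Ozeki and Tsuchiya proved that a $3$-connected planar
graph with no $K_{2,5}$ minor has a Hamilton cycle. We remove the planarity
hypothesis and determine all the exceptions. They are the Petersen graph, two
graphs of orders $8$ and $9$, and an explicit infinite family of ladder-like
graphs. In particular, every $3$-connected $K_{2,5}$-minor-free graph has a
cycle missing at most one vertex. We also show that for any set $W$ of
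vertices in a $3$-connected $K_{2,t}$-minor-free graph, some cycle contains at
least $3|W|/t$ vertices of $W$. No bound larger than $3|W|/(t-1)$ is possible.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and have neither loops nor parallel edges.

By a theorem of Tutte \cite{Tutte}, which generalizes a result of Whitney
\cite{Whitney} on triangulations, $4$-connectivity forces a planar graph to
have a Hamilton cycle. The Herschel graph shows that $3$-connectivity is not
enough. Ellingham, Marshall, Ozeki and Tsuchiya \cite{EMOT} proved that it is
enough for planar graphs with no $K_{2,5}$ minor. They noted two obstacles to
extending this. There are infinitely many planar counterexamples if $K_{2,5}$
is replaced by $K_{2,6}$, and the Petersen graph is a counterexample if
planarity is dropped.

The first obstacle is now understood. Ding and Marshall \cite{DM} conjectured
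that there are just three minor-minimal $3$-connected non-Hamiltonian graphs:
$K_{3,4}$, a graph $Q^+$ on nine vertices, and the Herschel graph. Lo and
Ozeki \cite{LO} proved the planar case, and used it to characterize the
non-Hamiltonian $3$-connected planar graphs with no $K_{2,6}$ minor. Lo
\cite{Lo} then proved the whole conjecture.

This paper concerns the second obstacle. When $K_{2,4}$ is excluded,
$3$-connectivity alone gives a Hamilton cycle \cite{K24}. When $K_{2,5}$ is
excluded, Lo's theorem implies that every exception has a $K_{3,4}$ minor. But
infinitely many Hamiltonian graphs in the class have such a minor too, so this
does not identify the exceptions. The structure of $K_{2,t}$-minor-free graphs
has been studied by Ding \cite{Ding} and Solava \cite{Solava}, and Gaslowitz
\cite{Gas} treated the $4$-connected case for $t=5$. To our knowledge the
non-Hamiltonian $3$-connected $K_{2,5}$-minor-free graphs have not previously
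been determined.

We determine them here. Apart from the Petersen graph and two small
modifications of $K_{3,4}$, they are the graphs that we call blocked pinched
ladders. Two consequences can be stated without any definitions. First, with
the single exception of the Petersen graph, planarity in the theorem of
\cite{EMOT} may be replaced by the local condition that no two vertices of
degree $3$ have the same neighbors. Second, with no additional hypothesis, a
$3$-connected $K_{2,5}$-minor-free graph of order $n$ has a cycle of length at
least $n-1$. The proof starts from the $K_{3,4}$ minor supplied by Lo's
theorem, and uses no computer search.

For larger $t$ one can ask how much of the graph a single cycle must cover.
Chen, Sheppardson, Yu and Zang \cite{CSYZ} found a cycle of length at least
$n/t^{t-1}$ in every $2$-connected $K_{2,t}$-minor-free graph. For
$3$-connected graphs we obtain $3n/t$, and more generally a cycle through a
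fraction $3/t$ of any prescribed set of vertices.

Section 2 collects the terminology and lemmas that we need. The
classification, Theorem~\ref{thm:main}, is proved in Section 3, and the result
for general $t$, Theorem~\ref{thm:long}, in Section 4. Section 5 gives
examples showing the limits of both theorems.

\section{Definitions and Preliminary Results}

A nonempty set $A\subseteq V(G)$ is \emph{connected} if $G[A]$ is connected.
The \emph{neighbors} of $A$ are the vertices outside $A$ adjacent to a vertex
of $A$; they form the set $N(A)$. Disjoint sets \emph{touch} if an edge joins
them. We often identify a subgraph with its vertex set, and $v$ with $\{v\}$,
and we write $A+v$ for $A\cup\{v\}$. For a path $P$, the subpath from $u$ to
$v$ is $P[u,v]$, a round bracket means that the corresponding end is omitted,
and $P^\circ$ is the set of internal vertices of $P$.

\subsection{Minors and models}

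Adapting notation from \cite{EMOT}, we call
$\mdl{R_1,R_2}{S_1,\dots,S_t}$ a \emph{model} of $K_{2,t}$ if the listed sets
are disjoint and connected and every $S_j$ touches both $R_1$ and $R_2$. It is
\emph{rooted at $x$ and $y$} if $x\in R_1$ and $y\in R_2$. A graph has a
$K_{2,t}$ minor exactly when it has such a model, and then it has one in which
every $S_j$ is a single vertex.

Let $Q^+$ be the cube together with a new vertex joined to three pairwise
nonadjacent vertices.

\begin{theorem}[Lo \cite{Lo}]\label{thm:lo}
Every $3$-connected non-Hamiltonian graph has $K_{3,4}$, $Q^+$ or the Herschel
graph as a minor.
\end{theorem}

\begin{corollary}\label{cor:k34}
Every $3$-connected non-Hamiltonian $K_{2,5}$-minor-free graph has a $K_{3,4}$
minor.
\end{corollary}

\begin{proof}
The Herschel graph has a $K_{2,5}$ minor \cite[Section 4]{EMOT}. Label the
cube $a,b,c,d,a',b',c',d'$, with $u$ adjacent to $v'$ when $u\ne v$, and form
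$Q^+$ by joining $e$ to $a,b,c$. Then
$\mdl{\{a,b'\},\{b,a'\}}{c,d,c',d',e}$ is a model of $K_{2,5}$.
\end{proof}

The next lemma is contained in Lemma 2.1 and Corollary 2.3 of \cite{EMOT}; the
first of these comes from \cite{K24}.

\begin{lemma}[\cite{K24,EMOT}]\label{lem:outer}
Let $x,y$ be distinct vertices of a graph $H$ such that $H+xy$ is
$2$-connected and $H$ has no model of $K_{2,2}$ rooted at $x$ and $y$. Then
$H$ has a Hamilton $xy$-path, and $H-y$ has a Hamilton path from $x$ to a
vertex whose degree in $H$ is $2$.
\end{lemma}

\begin{lemma}\label{lem:petersen}
A $3$-connected $K_{2,5}$-minor-free graph $G$ with a Petersen minor is
Hamiltonian or is the Petersen graph.
\end{lemma}

\begin{proof}
For an edge $uv$ of the Petersen graph, let $R_1$ consist of $u$ and its two
other neighbors, and let $R_2$ consist of $v$ and its two other neighbors.
Each of the four remaining vertices touches both sets. For any two vertices we
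can choose $uv$ so that one lies in $R_1$ and the other in $R_2$. So we create
a $K_{2,5}$ minor by subdividing an edge, or by adding a vertex with two
neighbors. Since the Petersen graph is cubic, $G$ contains a subdivision of
it, and therefore contains it as a spanning subgraph. It is well known that
adding any edge to the Petersen graph makes it Hamiltonian.
\end{proof}

\subsection{Pinched ladders}

Take disjoint paths $Y=y_1\dots y_k$ and $Z=z_1\dots z_l$, where $k,l\ge1$.
Add vertices $q,s_1,s_2,s_3,s_4$, where $N(q)=\{s_1,s_2,s_3,s_4\}$ and
\[
 N(s_1)=N(s_2)=\{q,y_1,z_1\},\qquad N(s_3)=N(s_4)=\{q,y_k,z_l\}.
\]
Finally add edges between $Y$ and $Z$, called \emph{rungs}, so that
\begin{itemize}
\item[(R1)] every internal vertex of $Y$ or $Z$ is incident with a rung; and
\item[(R2)] if $y_iz_j$ and $y_{i'}z_{j'}$ are rungs with $i<i'$ and $j>j'$,
then $i'=i+1$ and $j=j'+1$.
\end{itemize}
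The result is a \emph{pinched ladder}. The two paths with their rungs are
close to the strips of Ding \cite{Ding}. The smallest pinched ladder is
$K_{3,4}$.

We \emph{scan} a pinched ladder by moving a position $(i,j)$ from $(1,1)$ to
$(k,l)$. While $(i,j)\ne(k,l)$, take the first of the following steps that
applies.
\begin{itemize}
\item A \emph{$Y$-step} to $(i+1,j)$, if $i<k$ and there is no rung $y_iz_b$
with $b>j$.
\item A \emph{$Z$-step} to $(i,j+1)$, if $j<l$ and there is no rung $y_az_j$
with $a>i$.
\item A \emph{cross-step} to $(i+1,j+1)$.
\end{itemize}
If $i=k$ or $j=l$ then one of the first two steps applies. So at a cross-step
rungs of both kinds exist, and by (R2) they are exactly $y_iz_{j+1}$ and
$y_{i+1}z_j$. By induction, at every position $(i,j)$ of the scan,
\begin{equation}\label{eq:scan}
 \text{no rung $y_az_b$ has $(a-i)(b-j)<0$.}
\end{equation}

During the scan we keep four Boolean values $(\alpha,\beta,\alpha',\beta')$,
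initially $(1,1,0,0)$. Each step replaces them according to this table.
\begin{center}
\begin{tabular}{c|cccc}
 & new $\alpha$ & new $\beta$ & new $\alpha'$ & new $\beta'$\\ \hline
$Y$-step & $\alpha$ & $0$ & $\alpha'$ & $\beta$\\
$Z$-step & $0$ & $\beta$ & $\alpha$ & $\beta'$\\
cross-step & $\alpha'\vee\beta'$ & $\alpha'\vee\beta'$ & $\alpha\vee\beta$ &
$\alpha\vee\beta$
\end{tabular}
\end{center}
If the new position is $(i,j)$ and $y_iz_j$ is a rung, we then replace
$\alpha$ by $\alpha\vee\beta'$ and $\beta$ by $\beta\vee\alpha'$. The ladder
is \emph{blocked} if the scan ends with $\alpha'=\beta'=0$.

\begin{lemma}\label{lem:blocked}
A pinched ladder $G$ is non-Hamiltonian if and only if it is blocked. In every
pinched ladder, $G-s_2$ is Hamiltonian.
\end{lemma}

\begin{proof}
Let $G_{ij}=G[\{s_1,s_2,y_1,\dots,y_i,z_1,\dots,z_j\}]$. We show that at
position $(i,j)$ the values $\alpha$ and $\beta$ record whether $G_{ij}$ has a
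Hamilton path from $s_1$ to $y_i$ and to $z_j$, respectively; $\alpha'$
records whether $G_{ij}-z_j$ has one from $s_1$ to $y_i$; and $\beta'$ records
whether $G_{ij}-y_i$ has one from $s_1$ to $z_j$. This holds at $(1,1)$.

Consider a step from $(i,j)$, and at first ignore any rung between the two
vertices of the new position. In a $Y$-step the only neighbor of $y_{i+1}$ in
$G_{ij}$ is then $y_i$, by \eqref{eq:scan}. This gives the first row of the
table, and the second row is symmetric. In a cross-step each of $y_{i+1}$ and
$z_{j+1}$ has exactly the neighbors $y_i,z_j$ in $G_{ij}$. A path that ends at
one new vertex and avoids the other is therefore an extension of a path ending
at $y_i$ or $z_j$. A path that ends at $y_{i+1}$ and contains $z_{j+1}$ must
finish with $y_iz_{j+1}z_jy_{i+1}$ or $z_jz_{j+1}y_iy_{i+1}$, and similarly
with the new vertices exchanged. This gives the third row. Finally, a path of
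one of our four kinds can use the ignored rung only as its last edge, which
gives the additional rule.

A Hamilton cycle of $G$ cannot contain $s_1qs_2$, since it would then contain
the $4$-cycle $s_3y_ks_4z_l$. Likewise it cannot contain $s_3qs_4$. By
symmetry, then, $G$ is Hamiltonian exactly when $G-q$ has a Hamilton
$s_1s_3$-path. Such a path must finish with $y_ks_4z_ls_3$ or $z_ls_4y_ks_3$,
so it exists exactly when $\alpha'\vee\beta'=1$ at $(k,l)$.

For the last assertion use $Y\cup Z\cup y_1s_1z_1\cup y_ks_3qs_4z_l$.
\end{proof}

\subsection{Frames}

Given $S=\{s_1,s_2,s_3,s_4\}\subseteq V(G)$, call a set \emph{full} if it
touches every vertex of $S$. A \emph{frame} $(X,Y,Z;S)$ consists of $S$ and
three disjoint full connected sets in $G-S$, its \emph{parts}. The parts play
symmetric roles. A frame is \emph{maximal} if every neighbor of a part lies in
$S$ or in another part. The components of $G-(X\cup Y\cup Z\cup S)$ are then
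called \emph{extra components}; their neighbors all lie in $S$.

A graph with a $K_{3,4}$ minor has a frame. Indeed, each branch set of a
vertex of degree $3$ contains a vertex joined to the three opposite branch
sets by paths that are otherwise disjoint, and we move the interiors of these
paths into those sets. Any frame can be made maximal by repeatedly adding an
unused vertex to a part that it touches.

A part $Y$ is \emph{loose at} $s\in S$ \emph{via} $(v,Y')$ if $v\in Y$ is
adjacent to $s$, and $Y'$ is a connected subset of $Y-v$ touching $v$ and
every vertex of $S-s$. Suppose that a connected set $Y_0\subseteq Y$ touches
every vertex of $S-s$ and omits some neighbor $v\in Y$ of $s$. Then $Y$ is
loose at $s$ via $(v,Y')$ for some $Y'\supseteq Y_0$: add to $Y_0$ the
interior of a shortest path in $G[Y]$ from $Y_0$ to $v$.

\begin{lemma}\label{lem:frame}
Let $(X,Y,Z;S)$ be a frame in a $K_{2,5}$-minor-free graph $G$.
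\begin{itemize}
\item[(a)] No connected set disjoint from $Y\cup Z\cup S$ touches both $Y$ and
$Z$. Hence at most one pair of parts touch, and every full connected subset of
$Y$ contains each vertex of $Y$ that touches another part.
\item[(b)] Two different parts cannot be loose at different vertices.
\item[(c)] If $Y$ is loose via $(v,Y')$, then $Y'$ touches no other part.
\item[(d)] A part that touches another part is loose at no more than one
vertex.
\item[(e)] If $G$ is $3$-connected and the frame is maximal, then there is at
most one extra component, and no part is loose at a neighbor of it.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Such a set $A$ would give $\mdl{Y,Z}{s_1,s_2,s_3,s_4,A}$. In particular no
part touches both of the others. For a full connected set $Y_0\subseteq Y$,
apply the first assertion to the frame $(X,Y_0,Z;S)$ and the components of
$G[Y-Y_0]$.

(b) If $X$ is loose at $s_1$ via $(u,X')$ and $Y$ is loose at $s_2$ via
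$(v,Y')$, we have $\mdl{X'+s_2,\,Y'+s_1}{u,v,s_3,s_4,Z}$.

(c) If $Y$ is loose at $s_1$ via $(v,Y')$ and $Y'$ touches $Z$, we have
$\mdl{Y',\,X+s_1}{v,s_2,s_3,s_4,Z}$.

(d) Let $w\in Y$ touch $Z$. If $Y$ is loose via $(v,Y')$ then $Y'+v$ is full,
so $v=w$ by (a) and (c). Suppose $Y$ is loose at $s_1$ via $(w,Y')$ and at
$s_2$ via $(w,Y'')$. If $Y'$ meets $Y''$, their union is a full connected set
avoiding $w$, contrary to (a). Otherwise the full set $Y'+w$ omits a neighbor
of $s_3$ in $Y''$. Then $Y$ is loose at $s_3$ via a set containing $w$,
contrary to (c).

(e) An extra component has at least three neighbors in $S$. So two of them,
$K$ and $K'$, would have two common neighbors, say $s_1$ and $s_2$, giving
$\mdl{s_1,s_2}{X,Y,Z,K,K'}$. If an extra component $K$ touches $s_1$ and
$s_2$, and $Y$ is loose at $s_1$ via $(v,Y')$, we have
$\mdl{Y'+s_2,\,X+s_1}{v,s_3,s_4,Z,K}$.
\end{proof}

\begin{lemma}\label{lem:path}
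Let $Y$ be a part of a maximal frame in a $3$-connected $K_{2,5}$-minor-free
graph $G$, and suppose that $Y$ is not loose at $s_1$, $s_2$ or $s_3$. Then
$G[Y+s_4]$ is a path $y_1\dots y_ks_4$. Moreover, $s_1,s_2,s_3$ can be named
$a,b,c$ so that $y_1$ is the only neighbor in $Y$ of $a$ and of $b$, and each
of $y_2,\dots,y_k$ touches $c$ or another part.
\end{lemma}

\begin{proof}
Let $Y_0$ be a minimal full connected subset of $Y$. Say that $y\in Y_0$
\emph{owns} $s\in S$ if it is the only neighbor of $s$ in $Y_0$. Some vertex
$y_1$ owns two vertices $a,b\in\{s_1,s_2,s_3\}$. This is clear if $|Y_0|=1$.
Otherwise $G[Y_0]$ has two vertices that are not cutvertices, and we let $y_1$
be one that does not own $s_4$. By minimality it owns some vertex, and if it
owned only one then $Y$ would be loose at that vertex. Let $c$ be the third
member of $\{s_1,s_2,s_3\}$.

Let $U$ be the set of vertices of $Y$ with a neighbor outside $Y+s_4$. By the
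hypothesis and Lemma~\ref{lem:frame}(a), every full connected subset of $Y$
contains $U$. A path in $G[Y]$ from $y_1$ to a neighbor of $s_4$ touches $a$,
$b$ and $s_4$. As $Y$ is not loose at $c$, the path contains every neighbor of
$c$ in $Y$, so it is full and contains $U$. Thus every $y_1s_4$-path in
$G[Y+s_4]$ contains $U$.

Fix such a path. A component of $G[Y-U]$ would have at least three neighbors,
all in $U+s_4$, and could be used to bypass the middle one of three. So $Y=U$.
For the same reason the path has no chord. Finally $Y_0\supseteq U=Y$, and the
remaining assertions follow.
\end{proof}

A \emph{pairing} is one of the three partitions of $S$ into two pairs. Any two
different pairings together form a $4$-cycle on $S$. A part is \emph{split}
with \emph{pattern} $\pi$ if it induces a path with at least two vertices, one
end of which is adjacent to both vertices of one pair of $\pi$, and the other
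end to both vertices of the other pair. A part is \emph{plain} if it is split
or is a single vertex; a single vertex has no pattern. A plain part is the
interior of an $ss'$-path for every pair $\{s,s'\}\subseteq S$ that does not
belong to its pattern.

Let $Y$ be as in Lemma~\ref{lem:path}, with $k\ge2$. If $y_k$ is adjacent to
$c$ then $Y$ is split. If $y_2$ is also adjacent to $c$ we call $Y$
\emph{double}; then $ay_1b$ and $cy_2\dots y_ks_4$ cover $Y\cup S$. If $y_k$
is not adjacent to $c$ we call $Y$ \emph{tailed}, with \emph{tail} $y_k$; the
tail touches another part. Lemmas \ref{lem:frame}(c) and \ref{lem:path} give
the following fact.
\begin{itemize}
\item[($\dagger$)] If $c$ touches $Y-y_k$, as it does when $Y$ is tailed, then
$Y$ is loose at $s_4$ via $(y_k,Y-y_k)$. So $Y-y_k$ touches no other part, and
$y_2,\dots,y_{k-1}$ are all adjacent to $c$.
\end{itemize}
Consequently, if $Y$ is not loose at any vertex, or is split but not double,
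then $Y$ is plain and each vertex of $S$ has exactly one neighbor in $Y$.

\begin{lemma}\label{lem:close}
Let $(X,Y,Z;S)$ be a frame containing every vertex of a graph $G$, with $Y$
and $Z$ plain. Suppose that $G[X\cup S]$ is covered by two disjoint paths
whose pairs of ends form a pairing $\pi$. Unless the patterns of $Y$ and $Z$
are the two other pairings, these paths extend to a Hamilton cycle by one path
through $Y$ and one through $Z$. In the exceptional case, if both paths meet
$X$, then $G$ has a Petersen minor.
\end{lemma}

\begin{proof}
If some pairing other than $\pi$ is the pattern of neither $Y$ nor $Z$, join
one of its pairs through $Y$ and the other through $Z$. In the exceptional
case contract the interior of each of the two paths to a vertex, and contract
each of $Y$ and $Z$ to an edge. We obtain three split parts of size $2$ with
three different patterns, and with $S$ these form the Petersen graph.
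\end{proof}

A \emph{pinch} is a vertex $q$ whose neighbors are four pairwise nonadjacent
vertices $s_1,s_2,s_3,s_4$ of degree $3$, with $N(s_1)=N(s_2)$ and
$N(s_3)=N(s_4)$.

\begin{lemma}\label{lem:pinch}
A $3$-connected $K_{2,5}$-minor-free graph $G$ with a pinch $q$ is a pinched
ladder.
\end{lemma}

\begin{proof}
Let $S=N(q)$. In the $2$-connected graph $G-q$ there are two disjoint paths
from $N(s_1)-q$ to $N(s_3)-q$, possibly trivial. They avoid $S$, and so form a
frame with $\{q\}$. Extend it to a maximal frame $(\{q\},Y,Z;S)$. Each vertex
of $S$ has one neighbor in each part and no others, so there is no extra
component. A subset of $Y$ touching three vertices of $S$ contains all
neighbors of $S$ in $Y$. Hence $Y$ is not loose at any vertex, and neither is
$Z$. By Lemma~\ref{lem:path}, $Y$ and $Z$ induce paths $y_1\dots y_k$ and
$z_1\dots z_l$ attached to $S$ as in a pinched ladder, and (R1) holds.

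Let $y_iz_j$ and $y_{i'}z_{j'}$ be rungs with $i<i'$ and $j>j'$. The sets
$\{y_1,\dots,y_i,z_j,\dots,z_l\}$ and $\{z_1,\dots,z_{j'},y_{i'},\dots,y_k\}$
form another frame with $\{q\}$. By Lemma~\ref{lem:frame}(a) there is no
vertex of $Y$ between $y_i$ and $y_{i'}$, and none of $Z$ between $z_{j'}$ and
$z_j$. This is (R2).
\end{proof}

\subsection{Linkages}

A part that is loose at two vertices need not induce a path, and we treat it
by an extremal argument. A \emph{linkage} in a part $X$ is a pair of disjoint
paths whose ends are the four vertices of $S$ and whose interiors are nonempty
subsets of $X$. The use of jumps in the next proof is modeled on the
longest-cycle argument of \cite{EMOT}.

\begin{lemma}\label{lem:link}
Let $(X,Y,Z;S)$ be a frame in a $K_{2,5}$-minor-free graph $G$. Suppose that
$|X|\ge2$, that $N(X)=S$, and that every nonempty subset of $X$ has at least
three neighbors. Then either some linkage covers $X$, or some linkage $(P,Q)$
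covers all of $X$ except one vertex $d$ and has the following properties.
There are a subpath $p_1mp_2$ of $P$ and a vertex $q\in Q^\circ$ with
\[
 N(d)=N(m)=\{p_1,p_2,q\},
\]
and $mq$ is the only edge between $P$ and $Q$.
\end{lemma}

\begin{proof}
We first find a linkage. Apply Menger's Theorem to $G[X\cup S]$ with the edges
inside $S$ deleted. Either we get a linkage, or one vertex $x$ separates
$\{s_1,s_2\}$ from $\{s_3,s_4\}$. In the second case $x\in X$, because $X$ is
connected and full. A component $A$ of $G[X-x]$ has at least two neighbors in
$S$, so we may suppose that these are exactly $s_1$ and $s_2$. Join $s_1$ to
$s_2$ through $A$, and $s_3$ to $s_4$ through $X-A$.

Now let $(P,Q)$ be a linkage with as many vertices as possible, and suppose
that it does not cover $X$. Call the components of $G[X]-(P\cup Q)$
\emph{uncovered}, and let $K$ be any one of them. It has at least three
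neighbors, all on $P\cup Q$, so we may suppose that two are on $P$. Label $S$
so that $P$ runs from $s_1$ to $s_3$ and $Q$ from $s_2$ to $s_4$. We use two
restrictions.
\begin{itemize}
\item[(F1)] $G[X\cup S]$ has no model of $K_{2,3}$ in which $R_1$ and $R_2$
both meet $S$.
\item[(F2)] $G[X\cup S]-Q$ has no model $\mdl{R_1,R_2}{A,B}$ rooted at $s_1$
and $s_3$ in which $R_1$ or $R_2$ touches $Q^\circ$.
\end{itemize}
A model as in (F1) extends to one of $K_{2,5}$ using $Y$ and $Z$. In (F2), if
$R_1$, say, touches $Q^\circ$, we have
$\mdl{R_1\cup Q^\circ,\,R_2\cup Y}{A,B,s_2,s_4,Z}$.

Choose neighbors $p_1,p_2$ of $K$, in this order on $P$, so that $K$ does not
touch $M=P(p_1,p_2)$. Let $E$ be the interior of a $p_1p_2$-path through $K$.
By maximality, $|M|\ge|E|\ge1$. We claim the following.
\begin{itemize}
\item[($*$)] A path from $Q^\circ$ to $P\cup E$ with interior in
$X-(P\cup Q\cup E)$ ends in $M$ or in $E$, and the set in which it ends is a
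single vertex.
\end{itemize}
Otherwise we could choose $A\in M$ and $B\in E$ different from the end of the
path. The rest of $P\cup E$, with the interior of the path, would then supply
sets $R_1,R_2$ violating (F2).

Since $X$ is connected, a path as in ($*$) exists. If it ends in $M$ then
$|M|=|E|=1$, and we reroute $P$ through $E$. The new linkage is again maximum.
The uncovered component containing the old $M$ touches $Q^\circ$, and by
maximality it does not touch $E$. The first conclusion that we seek is that
$M$ and $E$ are single vertices with the same three neighbors, and this is
symmetric in $M$ and $E$. So we may assume that
\[
 \text{$E=\{d\}$ and $K$ has a neighbor $q\in Q^\circ$.}
\]

A \emph{jump} is a path from $M$ to $(P\cup Q)-P[p_1,p_2]$ whose internal
vertices lie in $X-(P\cup Q)$. Jumps avoid $K$.

No jump ends on $P$. For suppose that $J$ is a jump from $u\in M$ to $w\in P$,
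where by symmetry $w\in P[s_1,p_1)$. If $P(u,p_2)\ne\emptyset$ then
\[
 \mdl{P[s_1,p_1)\cup J,\ K\cup P[p_2,s_3]}{p_1,\ P(u,p_2)}
\]
violates (F2). If $P(w,p_1)\ne\emptyset$ then so does
\[
 \mdl{P[s_1,w]\cup J^\circ,\ (K+p_1)\cup P[p_2,s_3]}{P(w,p_1),\ M}.
\]
If both are empty, we can replace $P$ by the longer path
$P[s_1,w]\cup J\cup P[p_1,u]\cup p_1dp_2\cup P[p_2,s_3]$.

Let $H$ be the subgraph induced by $P[p_1,p_2]$. A model of $K_{2,2}$ in $H$
rooted at $p_1$ and $p_2$, together with $d$ and the rest of $P$, would
violate (F1). So by Lemma~\ref{lem:outer} there is a path $L$ with vertex set
$M+p_1$, from $p_1$ to a vertex $m$ of degree $2$ in $H$. Now $m$ has a
neighbor outside $H$. If that neighbor is on $P\cup Q$, we have a jump from
$m$. Otherwise it lies in an uncovered component $K'\ne K$. If all neighbors
of $K'$ were in $H$, then $d$, $K'$ and the part of $P$ strictly between the
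first and last neighbors of $K'$ would give a violation of (F1). So in this
case too there is a jump from $m$.

Let $J$ be any jump from $m$, and let $w\in Q$ be its other end. Suppose that
$w\ne q$, say $w\in Q(q,s_4]$. If $Q(q,w)\ne\emptyset$ then
\[
 \mdl{K\cup Q[s_2,q],\ M\cup J\cup Q[w,s_4]}{p_1,\ p_2,\ Q(q,w)}
\]
violates (F1). Otherwise there is a larger linkage. One of its paths is
$P[s_1,p_1]\cup L\cup J\cup Q[w,s_4]$, and the other consists of $Q[s_2,q]$, a
path through $K$, and $P[p_2,s_3]$. Hence every jump from $m$ ends at $q$, and
($*$) gives $M=\{m\}$.

An uncovered component touching $m$ cannot touch $p_1$ or $p_2$, by
maximality, so it would provide jumps from $m$ with two different ends.
Therefore $N(m)=\{p_1,p_2,q\}$. Rerouting $P$ through $d$ and repeating the
argument with $m$ and $d$ exchanged gives $N(d)=\{p_1,p_2,q\}$. In particular,
every uncovered component is a single vertex with neighbors on both $P$ and
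$Q$.

It remains to exclude an edge between $P-m$ and $Q$, and an uncovered vertex
$d'\ne d$. In either case we may suppose by symmetry that a connected set $R$,
equal to $P[s_1,p_1]$ or $P[s_1,p_1]+d'$, touches $Q^\circ$ or $s_2$. If $R$
touches $Q^\circ$, then $\mdl{R,P[p_2,s_3]}{d,m}$ violates (F2). If $R$
touches $s_2$, we have $\mdl{R,\,Q-s_2}{d,m,s_2,Y,Z}$.
\end{proof}

\section{Main Result}

Let $x,y,z$ be the vertices of degree $4$ in $K_{3,4}$. Form $F_8$ by
replacing one vertex of degree $3$ with two adjacent vertices, one joined to
$x$ and $z$ and the other to $y$ and $z$. Form $F_9$ by replacing one vertex
of degree $3$ with a triangle, joined to $\{x,y,z\}$ by a perfect matching.

\begin{theorem}\label{thm:main}
A $3$-connected $K_{2,5}$-minor-free graph is non-Hamiltonian if and only if
it is the Petersen graph, $F_8$, $F_9$, or a blocked pinched ladder.
\end{theorem}

The plan is to take a maximal frame, use Lemma~\ref{lem:link} to reduce to the
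case where all parts are paths, and then assemble those paths into a Hamilton
cycle.

\begin{proof}
The Petersen graph is not Hamiltonian. Neither are $F_8$ and $F_9$, since
deleting $x,y,z$ leaves four components. Blocked pinched ladders are covered
by Lemma~\ref{lem:blocked}.

For the converse, suppose that $G$ is $3$-connected, $K_{2,5}$-minor-free and
non-Hamiltonian, and is not on the list. By Lemma~\ref{lem:petersen}, $G$ has
no Petersen minor. By Lemmas \ref{lem:pinch} and \ref{lem:blocked}, it has no
pinch. By Corollary~\ref{cor:k34}, it has a maximal frame $(X,Y,Z;S)$.

\begin{claim}\label{clm:loose}
No part is loose at two vertices.
\end{claim}

Suppose that $X$ is. By Lemma~\ref{lem:frame}(b), (d) and (e), neither $Y$ nor
$Z$ is loose at any vertex, $N(X)=S$, and there is no extra component. So $Y$
and $Z$ are plain, and each vertex of $S$ has exactly one neighbor in each of
them. By Lemma~\ref{lem:close}, no linkage covers $X$. Take
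$P,Q,d,m,p_1,p_2,q$ from Lemma~\ref{lem:link}, labeled so that
$s_1,p_1,p_2,s_3$ occur in order on $P$ and $Q$ joins $s_2$ to $s_4$. Let $P'$
be obtained from $P$ by replacing $p_1mp_2$ with $p_1dqmp_2$.

First suppose that $|Q^\circ|\ge2$. Form $G'$ from $G$ by deleting $P^\circ+d$
and adding the edges $qs_1$ and $qs_3$. Contracting along $P'$ shows that $G'$
is a minor of $G$. The frame $(Q^\circ,Y,Z;S)$ in $G'$ satisfies the
hypotheses of Lemma~\ref{lem:link}. Indeed, a subset of $Q^\circ-q$ has the
same neighbors as in $G$, while a subset of $Q^\circ$ containing $q$ has the
neighbors $s_1$, $s_3$ and at least two on $Q$. Since $q$ is the only neighbor
in $Q^\circ$ of $s_1$ and of $s_3$, one path of every linkage is $s_1qs_3$. If
a linkage covered $Q^\circ$, replacing $s_1qs_3$ by $P'$ would give a linkage
covering $X$ in $G$. So the second outcome of Lemma~\ref{lem:link} holds in
$G'$, with vertices $d',m',q'$ in the roles of $d,m,q$. As $q$ has degree at
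least $4$ in $G'$, we have $m'\ne q$. Thus $m'$ lies on the $s_2s_4$-path,
$q'=q$, and the neighbors of $q$ in $G'$ are $s_1,s_3,d',m'$. Its neighbors in
$G$ are then $d,m,d',m'$, and $q$ is a pinch, a contradiction.

Hence $Q=s_2qs_4$, and $P'$ covers $X$. Suppose that $Y$, say, is split with a
pattern other than $\pi=\{s_1s_3,s_2s_4\}$. Exchanging $s_2$ and $s_4$ if
necessary, we may write $Y=y_1\dots y_k$ with $y_1$ adjacent to $s_1,s_2$ and
$y_k$ adjacent to $s_3,s_4$. Consider
\[
 \mdl{P[s_1,p_1]\cup\{y_1,s_2\},\ P[p_2,s_3]\cup\{y_k,s_4\}}{d,m,q,Z}.
\]
If $k\ge3$, we can add $Y-\{y_1,y_k\}$ as a fifth set. If $Z$ has pattern
$\pi$, we can replace $Z$ by its two ends. So $k=2$ and $Z$ is the interior of
an $s_2s_4$-path. This path forms a Hamilton cycle with $P'$, $s_1y_1s_2$ and
$s_3y_2s_4$, a contradiction.

So each of $Y$ and $Z$ is a single vertex or has pattern $\pi$. If $s_2s_4$ is
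an edge, then Lemma~\ref{lem:close}, applied to $P'$ and $s_2s_4$, gives a
Hamilton cycle. Otherwise $s_2$ and $s_4$ have degree $3$ and the same
neighbors. Since $N(q)=\{d,m,s_2,s_4\}$, the vertex $q$ is again a pinch. This
proves Claim~\ref{clm:loose}.

\medskip
By Claim~\ref{clm:loose} and Lemma~\ref{lem:frame}(b) and (e), we may label
$S$ so that no part is loose at $s_1$, $s_2$ or $s_3$, and so that the extra
component, if there is one, touches these three vertices.
Lemma~\ref{lem:path} applies to every part; write $Y=y_1\dots y_k$ and
$Z=z_1\dots z_l$ accordingly. By Lemma~\ref{lem:frame}(a) we may assume that
$X$ touches no other part. Then $X$ is a single vertex or is double.

Let $T$ consist of $s_4$ and the tails of all tailed parts. Let $G^*$ be
obtained by contracting $T$ to a vertex $s^*$. Then
\[
 (X,\ Y-T,\ Z-T;\ \{s_1,s_2,s_3,s^*\})
\]
is a frame in $G^*$, which we call the \emph{trimmed frame}. If there is no
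tail, it is just the original frame in $G$.

\begin{claim}\label{clm:trim}
Suppose there is a tail. Then $T$ is a clique, and each part of the trimmed
frame is a single vertex or is double. Every Hamilton cycle of $G^*$ in which
the two neighbors of $s^*$ lie in different parts gives a Hamilton cycle of
$G$.
\end{claim}

Say $Y$ is tailed. Then $y_k$ touches $Z$, and by ($\dagger$) no other vertex
of $Y$ does. We show that the only neighbor of $y_k$ in $Z$ is $z_l$. This is
trivial if $l=1$, and follows from ($\dagger$) if $Z$ is tailed. Otherwise
$z_1$ is adjacent to $a,b$ and $z_l$ to $c$, where
$\{a,b,c\}=\{s_1,s_2,s_3\}$, and an edge from $y_k$ to $Z-z_l$ would give
\[
 \mdl{X+c,\ (Z-z_l)+y_k}{a,\ b,\ s_4,\ z_l,\ Y-y_k}.
\]
So $y_kz_l$ is the only edge between different parts. Thus $T$ is a clique,
and Lemma~\ref{lem:path} shows that each trimmed part is a single vertex or is
double.

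Each trimmed part has just one vertex touching $T$. In $X$ it is adjacent to
$s_4$, and in $Y-T$ it is adjacent to $y_k$. In $Z-T$ it is adjacent to $z_l$
if $Z$ is tailed, and to both $s_4$ and $y_k$ otherwise. Any two of these
three vertices are joined by a path with interior $T$. This proves
Claim~\ref{clm:trim}.

\begin{claim}\label{clm:extra}
There is no extra component.
\end{claim}

Suppose that $K$ is one; it is unique. If $K$ is full, then $(K,Y,Z;S)$ is a
maximal frame with the full extra component $X$. By Lemma~\ref{lem:frame}(e),
$K$ is not loose at any vertex, so it is plain. If $K$ is not full, then
$N(K)=\{s_1,s_2,s_3\}$. For distinct $s,s'\in N(K)$, the graph
$G[K\cup\{s,s'\}]+ss'$ is $2$-connected, since $G$ is $3$-connected. A model
of $K_{2,2}$ in $G[K\cup\{s,s'\}]$ rooted at $s$ and $s'$ would extend to one
of $K_{2,5}$ using $X,Y,Z$. So $K$ is the interior of an $ss'$-path, by
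Lemma~\ref{lem:outer}. In this case we regard $K$ as having no pattern.

Among $K$ and the three trimmed parts, either one has no pattern or two have
the same pattern. So these four sets can be divided into two couples, the
first of which has at most one pattern in all. Choose a pairing $\pi_2$ that
is not a pattern in the second couple, and then a pairing $\pi_1\ne\pi_2$ that
is not a pattern in the first. For $i=1,2$, join the two pairs of $\pi_i$
through the two sets of the $i$th couple, giving $K$ the pair that avoids
$s^*$. This produces a Hamilton cycle of $G^*$. If there is a tail,
Claim~\ref{clm:trim} turns it into one of $G$, and otherwise $G^*=G$. This
contradiction proves Claim~\ref{clm:extra}.

\begin{claim}\label{clm:tail}
There is no tail.
\end{claim}

Suppose that $Y$ is tailed. If some trimmed part is double, apply
Lemma~\ref{lem:close} in $G^*$ to its two covering paths. As $G^*$ has no
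Petersen minor, we get a Hamilton cycle of $G^*$, and Claim~\ref{clm:trim}
gives one of $G$. So the trimmed parts are single vertices $x$, $y_1$ and
$z_1$. Then $G$ is $F_8$ or $F_9$ with some edges added inside $S$, and there
is at least one such edge because $G$ is not on the list. By symmetry it is
$s_1s_2$ or $s_1s_4$. In the first case, close the path $xs_1s_2y_1s_3z_1$ by
a path with interior $T$. In the second case, close the path
$y_2y_1s_2z_1s_3xs_1s_4$ by a Hamilton $s_4y_2$-path of the clique $T$. Either
way $G$ is Hamiltonian, and Claim~\ref{clm:tail} follows.

\medskip
Now all three parts are plain and the frame contains every vertex. By
Lemma~\ref{lem:close} no part is double. So $X$ is a single vertex $x$, and
each vertex of $S$ has exactly one neighbor in each part.

Suppose that $Y$ and $Z$ are split with different patterns. As $Y$ is not
double, $k\ge3$ and $y_2$ has a neighbor in $Z$. Reversing $Z$ if necessary,
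we may assume that $y_2$ touches $Z-z_l$. Let $s$ be the vertex of $S$
adjacent to both $y_k$ and $z_l$. Each of the other three vertices $a,b,c$ of
$S$ is adjacent to $y_1$ or $z_1$, so we have
\[
 \mdl{\{y_1,y_2\}\cup(Z-z_l),\ \{x,s\}}{a,\ b,\ c,\ z_l,\ Y-\{y_1,y_2\}}.
\]

Hence at most one pattern occurs, and $S$ divides into two pairs, the vertices
in each pair having the same three neighbors outside $S$. If there is an edge
inside $S$, apply Lemma~\ref{lem:close} to that edge and the path through $x$
joining the other two vertices of $S$. This gives a Hamilton cycle. If there
is no such edge, then $x$ is a pinch. Both are contradictions, and the theorem
is proved.
\end{proof}

\begin{corollary}\label{cor:main}
Let $G$ be a $3$-connected $K_{2,5}$-minor-free graph of order $n$.
\begin{itemize}
\item[(a)] If no two vertices of degree $3$ have the same neighbors, then $G$
is Hamiltonian or is the Petersen graph.
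\item[(b)] If $n\ge11$ and $G$ has no pinch, then $G$ is Hamiltonian.
\item[(c)] $G$ has a cycle of length at least $n-1$, and hence a Hamilton
path.
\end{itemize}
\end{corollary}

\begin{proof}
Parts (a) and (b) follow by inspecting the list in Theorem~\ref{thm:main}. For
(c), the Petersen graph has a $9$-cycle, $F_8$ and $F_9$ become Hamiltonian
when a common neighbor of $x,y,z$ is deleted, and pinched ladders are covered
by Lemma~\ref{lem:blocked}.
\end{proof}

\section{Larger Forbidden Minors}

The next theorem does not depend on Theorem~\ref{thm:lo}. It is similar in
spirit to the inequality of Wu \cite{Wu}, which bounds the number of edges of
a $2$-connected graph by half the product of the sizes of a largest cycle and
a largest bond.

\begin{theorem}\label{thm:long}
Let $t\ge3$, let $G$ be a $3$-connected $K_{2,t}$-minor-free graph, and let
$W\subseteq V(G)$. Then some cycle of $G$ contains at least $3|W|/t$ vertices
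of $W$.
\end{theorem}

We cut an optimal cycle at two opposite vertices, build a $K_{2,r}$ minor
across the cut, and average $r$ over all cuts.

\begin{proof}
Call the vertices of $W$ \emph{marked}. Let $C$ be a cycle with the greatest
number $\ell$ of marked vertices. We may assume that $\ell<|W|$, and then
$\ell\ge1$. Orient $C$, and use interval notation for its forward subpaths.
Divide a circle of length $\ell$ into unit arcs, assigned in order to the
marked vertices of $C$. For a point $\theta$ of this circle, let $c(\theta)$
be the vertex whose arc contains $\theta$, and put
$c'(\theta)=c(\theta+\ell/2)$. We ignore the finitely many $\theta$ for which
this is ambiguous. Say that $\theta$ \emph{separates} $u,v\in V(C)$ if one of
$c(\theta),c'(\theta)$ lies in $C(u,v)$ and the other in $C(v,u)$.

Let $D$ be a component of $G-V(C)$, with neighbors $u_1,\dots,u_k$ in cyclic
order; subscripts are read modulo $k$. An \emph{ear} is a path between two of
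these neighbors whose interior is a nonempty subset of $D$. Let $\ell_i$ be
the number of marked vertices in the \emph{sector} $C(u_i,u_{i+1})$. Let $W_i$
be the set of marked vertices of $D$ that lie on a $u_iu_{i+1}$-ear. By the
choice of $C$, such an ear has at most $\ell_i$ marked internal vertices.

\begin{claim}\label{clm:three}
Every marked vertex $v$ of $D$ belongs to at least three of the sets $W_i$.
\end{claim}

Call two neighbors of $D$ \emph{equivalent} if they are equal or no ear
between them contains $v$. Suppose that a $uu''$-ear contains $v$, and let
$u'$ be a third neighbor. A shortest path from $u'$ through $D$ to the
interior of that ear gives a $uu'$-ear or a $u'u''$-ear containing $v$. So we
have an equivalence relation. Three paths from $v$ to $C$, disjoint except at
$v$, show that there are at least three classes. Hence $u_i$ and $u_{i+1}$ are
inequivalent for at least three values of $i$, which proves
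Claim~\ref{clm:three}.

\begin{claim}\label{clm:anti}
If $W_i\ne\emptyset$, then $G[D\cup\{u_i,u_{i+1}\}]$ has a model of
$K_{2,b_i}$ rooted at $u_i$ and $u_{i+1}$, for some $b_i\ge|W_i|/\ell_i$.
\end{claim}

The union $H$ of all $u_iu_{i+1}$-ears becomes $2$-connected when the edge
$u_iu_{i+1}$ is added. So its vertices can be ordered, with $u_i$ first and
$u_{i+1}$ last, in such a way that every other vertex has an earlier and a
later neighbor \cite{LEC}. Write $v\prec w$ if $H$ has a nontrivial increasing
path from $v$ to $w$. A chain in $W_i$ lies on an ear, so it has at most
$\ell_i$ elements. Partitioning $W_i$ by height, we find an antichain $B$ with
$|B|\ge|W_i|/\ell_i$. Let $R_1$ be the set of vertices strictly below some
member of $B$, and $R_2$ the set of those strictly above some member of $B$.
The sets $R_1,R_2,B$ are disjoint, $R_1$ and $R_2$ are connected and contain
$u_i$ and $u_{i+1}$ respectively, and each vertex of $B$ touches both. This
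proves Claim~\ref{clm:anti}.

\medskip
Put $b_i=0$ when $W_i=\emptyset$. Let $\mu_D(\theta)$ be the largest $b_i$
such that $\theta$ separates $u_i$ and $u_{i+1}$, or $0$ if there is no such
$i$.

\begin{claim}\label{clm:average}
$\int\mu_D(\theta)\,d\theta\ge3|W\cap D|$.
\end{claim}

We may assume that $D$ has a marked vertex. Then $\ell_i\ge1$ for at least
three values of $i$, by Claim~\ref{clm:three}. Call sector $i$ \emph{short} if
each of $C[u_i,u_{i+1})$ and $C(u_i,u_{i+1}]$ has at most $\ell/2$ marked
vertices. If $c(\theta)$ or $c'(\theta)$ lies in a short sector $i$, then
$\theta$ separates $u_i$ and $u_{i+1}$. So if every sector is short, the
integral is at least $\sum_i\ell_ib_i\ge\sum_i|W_i|\ge3|W\cap D|$.

Otherwise we may assume by symmetry that $C(u_k,u_1]$ has more than $\ell/2$
marked vertices, so that $I=C(u_1,u_k]$ has fewer than $\ell/2$. Sectors
$1,\dots,k-1$ are then short. Indeed, all their half-open extensions lie in
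$I$ except $C[u_1,u_2)$, and this has no more marked vertices than $I$,
because one of the sectors $2,\dots,k-1$ contains a marked vertex. Moreover
$c(\theta)$ and $c'(\theta)$ are never both in $I$. The integral is therefore
at least $2\sum_{i<k}\ell_ib_i\ge4|W\cap D|$. This proves
Claim~\ref{clm:average}.

\medskip
Let $\mu(\theta)=\sum_D\mu_D(\theta)$. If $\mu(\theta)>0$, then
$C-\{c(\theta),c'(\theta)\}$ consists of two nonempty paths. Attaching the
rooted models of Claim~\ref{clm:anti} to these paths, one for each component
$D$ with $\mu_D(\theta)>0$, gives a model of $K_{2,\mu(\theta)+2}$. Hence
$\mu(\theta)\le t-3$ for all $\theta$. Integrating gives
$3(|W|-\ell)\le(t-3)\ell$, that is, $\ell\ge3|W|/t$.
\end{proof}

\section{Sharpness}

We now check that every graph listed in Theorem~\ref{thm:main} satisfies the
hypotheses of that theorem, so that none can be omitted.

\begin{proposition}\label{prop:sharp}
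The Petersen graph, $F_8$, $F_9$ and all pinched ladders are $3$-connected and
$K_{2,5}$-minor-free. For every $n\ge7$ there is a non-Hamiltonian
$3$-connected $K_{2,5}$-minor-free graph of order $n$.
\end{proposition}

\begin{proof}
The three small graphs are easily seen to be $3$-connected. In a pinched
ladder $G$, the graph $G-q$ is $2$-connected. Suppose that two vertices other
than $q$ are deleted, and consider a component of what remains of $Y$. If it
contains an end of $Y$, then it touches a surviving $s_i$. Otherwise both
deleted vertices lie on $Y$, and by (R1) the component touches the intact path
$Z$. The same holds with $Y$ and $Z$ exchanged, so every surviving vertex is
connected to $q$. Thus $G$ is $3$-connected.

Now suppose that one of these graphs has disjoint connected sets $R_1,R_2$
with a set $B$ of five common neighbors. In a cubic graph each $R_i$ needs at
least three vertices, which rules out the Petersen graph. In $F_9$ each $R_i$
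must have exactly two vertices, one of degree $4$ and one of degree $3$, and
so $N(R_1)=N(R_2)=B$. Say $x\in R_1$, $y\in R_2$ and $z\in B$. The other
vertex of $R_1$ is adjacent to $x$ and $z$, and hence to $y$, which is
impossible as $y\notin B$. The graph $F_8$ is a minor of $F_9$.

For a pinched ladder, list cyclically the sets $\{q\}$, $\{s_1,s_2\}$, the
sets $\{y_i,z_j\}$ for the successive positions of the scan, and
$\{s_3,s_4\}$. Every vertex occurs in consecutive sets, and the ends of every
edge occur in the same set or in consecutive sets. So the ladder is a minor of
a graph formed from a cyclic sequence of disjoint two-vertex \emph{layers} by
inserting all edges within a layer and between consecutive layers. Such graphs
have no $K_{2,5}$ minor. They appear in \cite{CRS}, and we include the short
argument. The layers meeting $R_i$ form a cyclic interval, which is bordered
by at most two other layers. A layer with one vertex of $B$ borders the
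interval of $R_1$ or that of $R_2$, and a layer with two vertices of $B$
borders both. Hence $|B|\le4$.

Finally, $K_{3,4}$ and $F_8$ have orders $7$ and $8$. For $n\ge9$, take a
pinched ladder with $l=1$ and $k=n-6\ge3$. Deleting the four vertices
$q,z_1,y_1,y_k$ leaves five components, so it is not Hamiltonian.
\end{proof}

There are many other blocked ladders. For example, let $k,l\ge3$, and suppose
that $y_{k-1}z_l$ and $y_kz_{l-1}$ are rungs and are the only rungs at
$y_{k-1}$ and $z_{l-1}$. A Hamilton cycle would have three edges from
$\{s_3,s_4\}$ to $\{y_k,z_l\}$, and at least one from each of $y_{k-1}$ and
$z_{l-1}$ to the same two vertices. This is impossible, so the ladder is
blocked however the remaining rungs are chosen.

Neither hypothesis of Corollary~\ref{cor:main}(c) can be relaxed by one. The
graph $K_{2,4}$ is $2$-connected and $K_{2,5}$-minor-free, the graph $K_{3,5}$
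is $3$-connected and $K_{2,6}$-minor-free, and neither has a Hamilton path.

For $t\ge4$ the graph $K_{3,t-1}$ is $3$-connected. It has $t+2$ vertices and
maximum degree $t-1$, so it has no $K_{2,t}$ minor. If $W$ is a side of size
$t-1$, no cycle contains more than $3=3|W|/(t-1)$ vertices of $W$. So the
constant $3$ in Theorem~\ref{thm:long} is best possible. We do not know
whether the denominator $t$ can be replaced by $t-1$. We also leave open the
analog of Theorem~\ref{thm:main} for $K_{2,6}$, which would extend the planar
classification of Lo and Ozeki.

\end{document}
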